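\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\tphi{\widetilde\varphi}

\begin{document}

\title[Sharp parabolic estimates for rough symbols]
{Sharp parabolic BMO and $L_p$ estimates for pseudo-differential operators with rough symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(t)$ be an elliptic operator of order $\gamma\in(0,\infty)$ whose symbol $\psi(t,\xi)$ is only measurable in $t$. We prove the BMO-BMO estimate
$$
\|(-\Delta)^{\gamma/2}u\|_{BMO(\bR^{d+1})}\leq N\|u_t-A(t)u\|_{BMO(\bR^{d+1})}
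$$
under a square-Dini condition on $\psi/|\xi|^\gamma$, measured in the Wiener algebra. For every modulus that is not square-Dini, even the BMO-$L_\infty$ estimate fails. For $L_p$ estimates no rate of continuity is needed. If $\psi/|\xi|^\gamma$ is uniformly continuous on dyadic annuli and is uniformly an $L_{p_0}$-multiplier, then maximal regularity holds for all $p$ strictly between $p_0$ and its conjugate. We show that the continuity cannot be omitted and that $p=p_0$ cannot be included, even if all the frozen operators $A(t_0)$ have maximal regularity with a common constant.
\end{abstract}

\maketitle

\section{Introduction}

For a uniformly elliptic operator $A(t)=a^{ij}(t)D_{ij}$, the $L_p$-norm of $D^2u$ is controlled by that of $u_t-A(t)u$, however rough the coefficients are in $t$ (see \cite{Kr}). I.~Kim, K.-H.~Kim and S.~Lim \cite{KKL} extended this fact to operators $A(t)$ of any order $\gamma>0$ given by a symbol $\psi(t,\xi)$. Put $\Lambda:=(-\Delta)^{\gamma/2}$. Assuming $\Re\psi\leq-\nu|\xi|^\gamma$ and the Mikhlin condition
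\begin{equation}\label{mikhlin}
|D^\alpha_\xi\psi(t,\xi)|\leq \nu^{-1}|\xi|^{\gamma-|\alpha|},\qquad |\alpha|\leq\lfloor d/2\rfloor+1,
\end{equation}
they proved
\begin{equation}\label{old bmo}
\|\Lambda u\|_{BMO(\bR^{d+1})}\leq N\|u_t-A(t)u\|_{L_\infty(\bR^{d+1})}
\end{equation}
and, for $1<p<\infty$,
\begin{equation}\label{old lp}
\|u_t\|_{L_p(\bR^{d+1})}+\|\Lambda u\|_{L_p(\bR^{d+1})}\leq N\|u_t-A(t)u\|_{L_p(\bR^{d+1})}.
\end{equation}

In this article we strengthen both estimates and determine how much of \eqref{mikhlin} they require. Let $m:=\psi/|\xi|^\gamma$.

First, suppose that the dyadic pieces of $m(t,\cdot)$ have modulus of continuity $\omega$ in the Wiener algebra. Then \eqref{old bmo} holds for all such elliptic symbols \emph{if and only if}
\begin{equation}\label{dini}
\int_0^1\omega(\delta)^2\,\frac{d\delta}{\delta}<\infty .
\end{equation}
Under \eqref{dini} we prove more, namely the equivalence
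\begin{equation}\label{new bmo}
N^{-1}\|u_t-A(t)u\|_{BMO_x}\leq\|u_t\|_{BMO_x}+\|\Lambda u\|_{BMO}\leq N\|u_t-A(t)u\|_{BMO_x},
\end{equation}
where the seminorm $BMO_x$ measures only the oscillation in $x$ and is dominated by the parabolic BMO seminorm (Theorem \ref{bmo thm}).

Second, in $L_p$ any modulus of continuity is enough. If $m(t,\cdot)$ is uniformly continuous on dyadic annuli, then on open ranges of $p$ the boundedness of the elliptic operator $A(t)\Lambda^{-1}$ already implies \eqref{old lp}, also with mixed norms and weights in time (Theorem \ref{lp thm}). For families of such operators this condition is also necessary (Corollary \ref{iff}). Hence every multiplier theorem for uniformly continuous symbols has a parabolic version with measurable dependence on time.

Third, one would like to say simply that ellipticity and boundedness of $A(t)\Lambda^{-1}$ in $L_p$ imply \eqref{old lp}. We show that this is false for every $p\neq2$ (Theorem \ref{counter thm}). It remains false if the symbol is H\"older continuous of every order below $d|1/p-1/2|$, or if $A(t)\Lambda^{-1}$ is bounded in all $L_r$, $1\leq r\leq\infty$. In our examples each frozen operator $A(t_0)$ satisfies \eqref{old lp} with the same constant, so the failure is caused by the dependence on time.

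Section \ref{appl} contains examples. We obtain \eqref{old lp} when $m$ has $s>d|1/p-1/2|$ derivatives in H\"ormander's sense, which is sharp. We also obtain \eqref{new bmo} for integro-differential operators of any order whose jump measures may be singular and complex.

We now describe earlier work. Under \eqref{mikhlin}, mixed-norm estimates were proved in \cite{KLK}. Choi and Kim \cite{CK} treated Muckenhoupt weights in space and time, using at least $\lfloor d/2\rfloor+2$ derivatives of the symbol. Gallarati and Veraar \cite{GV} developed an abstract theory under an $\mathcal R$-boundedness hypothesis, which they verify through estimates with weights in $x$. For non-smooth symbols, the results known to us concern L\'evy-type operators with positive jump measures. See \cite{Zh,CKP} for BMO-$L_\infty$ and $L_p$ estimates, and Dong and Ryu \cite{DR} for $L_p$ estimates with general time-dependent L\'evy measures of order $\gamma<2$. Counterexamples to non-autonomous maximal regularity are known for divergence form operators with $x$-dependent coefficients \cite{BMV}; our operators are translation invariant and commute.

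Several of our tools have precedents in the theory of multipliers. Square-summability conditions like \eqref{dini} go back to the $H^1$ multiplier theorems of Baernstein and Sawyer \cite{BS}; see also \cite{Se}. Approximating a continuous multiplier by smooth ones and then interpolating is an idea of H\"ormander \cite{Ho}. The reciprocal of a multiplier that stays away from zero need not be a multiplier. This is the Wiener--Pitt phenomenon \cite{WP}, established in $L_p$ by Igari \cite{Ig} and Zafran \cite{Za}, and it underlies Theorem \ref{counter thm}. The main step in our $L_p$ theory is Lemma \ref{factor}: adding a smooth elliptic symbol of any size preserves maximal regularity. Principles of this kind were obtained by probabilistic methods for diffusions \cite{KP} and for jump operators \cite{Zh}, and a reference operator is split off from $A(t)$ in \cite{GV}. Our proof separates the two time variables in the evolution symbol and does not use positivity.

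We close with notation. Functions are complex-valued, $\hat g(\xi)=\cF g(\xi)=\int e^{-ix\cdot\xi}g(x)dx$ is the Fourier transform in $x$, and $a(D)g=\cF^{-1}(a\hat g)$. The norm of $a(D)$ on $L_p(\bR^d)$ is denoted by $\|a\|_{M_p}$. Recall that $\|a\|_{L_\infty}=\|a\|_{M_2}\leq\|a\|_{M_p}=\|a\|_{M_{p'}}$, where $p'=p/(p-1)$, and that $M_1$ consists of the Fourier transforms of finite measures, with the total variation norm. If $T$ is an operator on $L_2(\bR^{d+1})$ and $Y$ is a function space, then $\|T\|_Y$ is the best constant in $\|Tf\|_Y\leq N\|f\|_Y$, $f\in L_2\cap Y$. We fix a nonnegative $\varphi\in C_c^\infty(\{1/2<|\xi|<2\})$ with $\sum_{j\in\bZ}\varphi(2^{-j}\xi)=1$ for $\xi\neq0$, and set $\tphi:=\varphi(2\,\cdot)+\varphi+\varphi(\cdot/2)$. Thus $0\leq\tphi\leq1$, and $\tphi=1$ for $1/2\leq|\xi|\leq2$. The constants $N,c>0$ may change from line to line.

\section{Main results}

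Let $d\geq1$ and $\gamma>0$. A symbol is a Borel function $\psi$ on $\bR\times(\bR^d\setminus\{0\})$. We write $A(t)=\psi(t,D)$ and $m(t,\xi)=\psi(t,\xi)/|\xi|^\gamma$.

\begin{assumption}\label{ell}
There is $\nu>0$ such that $\Re m(t,\xi)\leq-\nu$ and $|m(t,\xi)|\leq\nu^{-1}$ for all $t$ and $\xi\neq0$.
\end{assumption}

Under this assumption define $\cG=\cG_\psi$ by
$$
\widehat{\cG f}(t,\xi):=|\xi|^\gamma\int_{-\infty}^t\exp\Big(\int_s^t\psi(r,\xi)dr\Big)\hat f(s,\xi)\,ds .
$$
Young's inequality in $t$ and Plancherel's theorem give $\|\cG\|_{L_2}\leq\nu^{-1}$. If $u\in C_c^\infty(\bR^{d+1})$ and $f=u_t-A(t)u$, then solving the ordinary differential equation for $\hat u(\cdot,\xi)$ gives
\begin{equation}\label{rep}
\Lambda u=\cG f,\qquad u_t=f+m(t,D)\cG f .
\end{equation}
We write $\cG_0$ for the operator corresponding to $\psi=-|\xi|^\gamma$.

For cylinders $Q=Q_r(t_0,x_0)=(t_0-r^\gamma,t_0+r^\gamma)\times B$ with $B=B_r(x_0)$, set
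$$
\|f\|^2_{BMO}:=\sup_Q\fint_Q|f-f_Q|^2dxdt,\qquad
\|f\|^2_{BMO_x}:=\sup_Q\fint_Q|f-f_B(t)|^2dxdt,
$$
where $f_Q=\fint_Qf$ and $f_B(t)=\fint_Bf(t,x)dx$. By the John--Nirenberg inequality the first seminorm is equivalent to the one in \cite{KKL}. Clearly
$$
\|f\|_{BMO_x}\leq\|f\|_{BMO}\leq\|f\|_{L_\infty}.
$$

A \emph{modulus} is a nondecreasing function $\omega:(0,1]\to(0,\infty)$ such that $\omega(\delta)/\delta$ is nonincreasing. For $a=\hat\mu\in M_1$ put
$$
[a]_\omega:=\sup_{0<\delta\leq1}\frac1{\omega(\delta)}\int_{\bR^d}\min(1,\delta|x|)\,|\mu|(dx),\qquad
\|a\|_\omega:=\|a\|_{M_1}+[a]_\omega .
$$
The integral here is comparable to $\sup_{|h|\leq\delta}\|a(\cdot+h)-a\|_{M_1}$, which explains the terminology.

\begin{assumption}\label{wiener}
There is $N_0$ such that $\|\varphi\,m(t,2^j\cdot)\|_\omega\leq N_0$ for all $t\in\bR$ and $j\in\bZ$.
\end{assumption}

\begin{thm}\label{bmo thm}
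Let $\omega$ be a modulus.

(i) Suppose that \eqref{dini} and Assumptions \ref{ell} and \ref{wiener} hold. Then for $f\in L_2(\bR^{d+1})$,
$$
\|\cG f\|_{BMO}+\|m(t,D)\cG f\|_{BMO_x}\leq N\|f\|_{BMO_x},
$$
and \eqref{new bmo} holds for $u\in C_c^\infty(\bR^{d+1})$. Here $N=N(d,\gamma,\nu,N_0,\omega)$.

(ii) Suppose that \eqref{dini} fails. Then there is a real, time-independent symbol satisfying Assumptions \ref{ell} and \ref{wiener} for which \eqref{old bmo} does not hold on $C_c^\infty(\bR^{d+1})$ with any $N$.
\end{thm}

For $L_p$ estimates a qualitative condition suffices.

\begin{assumption}\label{cont}
There is a function $\rho$ on $(0,1/2]$ with $\rho(0+)=0$ such that
$$
|m(t,\xi)-m(t,\eta)|\leq\rho(\delta)\quad\text{whenever } t\in\bR,\ \ |\xi-\eta|\leq\delta|\xi|.
$$
\end{assumption}

\begin{thm}\label{lp thm}
Let Assumptions \ref{ell} and \ref{cont} hold, and suppose that $\sup_t\|m(t,\cdot)\|_{M_{p_0}}\leq N_0$ for some $p_0\in[1,2)$. Let $p_0<p<p_0'$, $1<q<\infty$, let $w$ be a Muckenhoupt $A_q$ weight on $\bR$, and put $Y:=L_q(\bR,w\,dt;L_p(\bR^d))$. Then $\|\cG\|_Y\leq N$, and
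\begin{equation}\label{new lp}
\|u_t\|_Y+\|\Lambda u\|_Y\leq N\|u_t-A(t)u\|_Y,\qquad u\in C_c^\infty(\bR^{d+1}),
\end{equation}
where $N=N(d,\gamma,\nu,\rho,N_0,p_0,p,q,w)$.
\end{thm}

\begin{corollary}\label{iff}
Let $1\leq p_0<2$, and let $\Psi$ be a set of time-independent symbols satisfying Assumptions \ref{ell} and \ref{cont} with the same $\nu$ and $\rho$. The following are equivalent.

(i) For each $p\in(p_0,p_0')$, $\sup_{\psi\in\Psi}\|\psi/|\xi|^\gamma\|_{M_p}<\infty$.

(ii) For each $p\in(p_0,p_0')$, $\sup_{\psi\in\Psi}\|\cG_\psi\|_{L_p}<\infty$.

(iii) For each $p\in(p_0,p_0')$, $\|\cG_\psi\|_{L_p}$ is bounded uniformly over all symbols $\psi$ with $\psi(t,\cdot)\in\Psi$ for every $t$.
\end{corollary}

\begin{thm}\label{counter thm}
Let $1<p<\infty$, $p\neq2$, and $s_0:=d|1/p-1/2|$. There is a real symbol with $-3/2\leq m\leq-1/2$ such that

(i) $\sup_t\|m(t,\cdot)\|_{M_p}<\infty$;

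(ii) $\sup_{t_0}\|\cG_{\psi(t_0,\cdot)}\|_{L_p}<\infty$;

(iii) there is no $N$ with $\|\Lambda u\|_{L_p}\leq N\|u_t-A(t)u\|_{L_p}$ for all $u\in C_c^\infty(\bR^{d+1})$.

\noindent Moreover, $m=-1$ for $\xi$ outside a fixed compact subset of $\bR^d\setminus\{0\}$, and either one of the following properties can be prescribed:

(a) $\sup_t\|m(t,\cdot)\|_{C^s(\bR^d)}<\infty$ for every $s<s_0$;

(b) $\sup_t\|m(t,\cdot)\|_{M_1}<\infty$.
\end{thm}

\begin{remark}
By (a), the interval $(p_0,p_0')$ in Theorem \ref{lp thm} cannot be closed. By (b), Assumption \ref{cont} cannot be dropped, even when $p_0=1$. In the absence of Assumption \ref{cont}, we do not know whether (ii) implies (iii) in Corollary \ref{iff} for bounded \emph{convex} sets $\Psi$.
\end{remark}

\section{Some preliminary estimates}

In this section \eqref{dini} and Assumptions \ref{ell} and \ref{wiener} are in force. In particular $\omega(0+)=0$.

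Since $\min(1,\delta|x|)$ is subadditive in $x$,
\begin{equation}\label{leibniz}
[ab]_\omega\leq[a]_\omega\|b\|_{M_1}+\|a\|_{M_1}[b]_\omega ,
\end{equation}
so $\|\cdot\|_\omega$ is a Banach algebra norm. From the definition, $\|a(2^{\pm1}\cdot)\|_\omega\leq2\|a\|_\omega$ and
\begin{equation}\label{tail}
|\mu|(\{|x|\geq R\})\leq[\hat\mu]_\omega\,\omega(1/R),\qquad R\geq1 .
\end{equation}
Also, since $\delta\leq\omega(\delta)/\omega(1)$,
\begin{equation}\label{smooth}
\|a\|_\omega\leq N\|a\|_{C^{d+2}}\qquad\text{if }\operatorname{supp}a\subset B_8 .
\end{equation}
These four properties hold for every modulus. They imply that
\begin{equation}\label{sigma}
\sigma_j(t,\xi):=2^{-j\gamma}\tphi(\xi)\psi(t,2^j\xi)\quad\text{satisfies}\quad\|\sigma_j(t,\cdot)\|_\omega\leq N .
\end{equation}

The first lemma is a uniform version of Wiener's lemma.

\begin{lemma}\label{decay}
For $s<t$, $j\in\bZ$ and $\tau:=2^{j\gamma}(t-s)$,
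$$
\Big\|\varphi\exp\Big(\int_s^t\psi(r,2^j\cdot)dr\Big)\Big\|_\omega\leq Ne^{-c\tau}.
$$
\end{lemma}

\begin{proof}
Put $h:=\fint_s^t\sigma_j(r,\cdot)dr-(1-\tphi)$. The function to be estimated is $\varphi e^{\tau h}$. We have $\|h\|_\omega\leq N$, and $\Re h\leq-c_0$ on $\bR^d$ with $c_0:=\min(1,4^{-\gamma}\nu)$.

Write $h=\hat\mu=h_0+h_1$, where $h_0$ and $h_1$ are the transforms of the restrictions of $\mu$ to $B_R$ and to its complement. By \eqref{tail} we can fix $R$, independently of $s,t,j$, so that $\|h_1\|_{M_1}\leq c_0/4$. Then $\Re h_0\leq-3c_0/4$ and $\|h_0\|_{C^{d+2}}\leq NR^{d+2}$. Hence, by \eqref{smooth},
$$
\|\varphi e^{\tau h_0}\|_\omega\leq N(1+\tau)^{d+2}e^{-3c_0\tau/4}.
$$
By \eqref{leibniz}, $[h_1^n]_\omega\leq n[h_1]_\omega\|h_1\|_{M_1}^{n-1}$, and therefore
$$
\|e^{\tau h_1}\|_\omega\leq(1+N\tau)e^{c_0\tau/4}.
$$
Multiplying the two bounds proves the lemma with $c=c_0/4$.
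\end{proof}

Let $a(t,\xi)$ be a Borel function with
\begin{equation}\label{a cond}
\sup_{t,j}\|\varphi\,a(t,2^j\cdot)\|_\omega\leq N_0 .
\end{equation}
For $s<t$ and $n=0,1,\dots$ define
$$
K_j(t,s,\cdot):=\cF^{-1}\Big[\varphi(2^{-j}\xi)a(t,\xi)|\xi|^\gamma\exp\Big(\int_s^t\psi(r,\xi)dr\Big)\Big],
$$
$$
I_{j,n}(t):=\big(t-(n+1)2^{-j\gamma},\,t-n2^{-j\gamma}\big),\qquad
K^*_{j,n}(t,y):=\sup_{s\in I_{j,n}(t)}|K_j(t,s,y)| .
$$
The supremum in $s$ is what allows data that are controlled only on average in time.

\begin{lemma}\label{kernel}
For all $t,j,n$ and $l=0,1,\dots$,
$$
\int_{\bR^d}K^*_{j,n}(t,y)dy\leq N2^{j\gamma}e^{-cn},\qquad
\int_{|y|\geq2^{l-j}}K^*_{j,n}(t,y)dy\leq N2^{j\gamma}e^{-cn}\omega(2^{-l}).
$$
\end{lemma}

\begin{proof}
Let $s\in I:=I_{j,n}(t)$. By Lemma \ref{decay} and \eqref{a cond},
$$
\|\hat K_j(t,s,2^j\cdot)\|_\omega\leq N2^{j\gamma}e^{-cn}.
$$
The kernel is Lipschitz in $s$, and
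$$
\partial_s\hat K_j(t,s,2^j\xi)=-2^{j\gamma}\sigma_j(s,\xi)\hat K_j(t,s,2^j\xi).
$$
By \eqref{sigma}, this function has $\|\cdot\|_\omega$-norm at most $N2^{2j\gamma}e^{-cn}$. Now integrate the inequality
$$
K^*_{j,n}(t,y)\leq\fint_I|K_j(t,s,y)|ds+\int_I|\partial_sK_j(t,s,y)|ds
$$
in $y$, and use \eqref{tail} after rescaling.
\end{proof}

The next lemma adapts the Carleson measure property of BMO \cite{FS} to $BMO_x$.

\begin{lemma}\label{carleson}
Let $\phi\in C_c^\infty(\bR^d\setminus\{0\})$, $f\in L_2(\bR^{d+1})$, $\|f\|_{BMO_x}\leq1$, and $f_j:=\phi(2^{-j}D)f$. If $J\in\bZ$, $r=2^{-J}$ and $Q=Q_r(t_0,x_0)=I\times B$, then
$$
\fint_I|f_J(t,x_0)|^2dt\leq N,\qquad\sum_{j\geq J}\fint_Q|f_j|^2dxdt\leq N,
$$
where $N=N(d,\gamma,\phi)$.
\end{lemma}

\begin{proof}
Put $B^k:=B_{2^kr}(x_0)$, $g:=f-f_{B^1}(t)$ and $G_k(t):=(\fint_{B^k}|g(t,x)|^2dx)^{1/2}$. The set $I\times B^k$ occupies the fraction $2^{-k\gamma}$ of $Q_{2^kr}(t_0,x_0)$, so
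$$
\fint_I\fint_{B^k}|f-f_{B^k}(t)|^2dxdt\leq2^{k\gamma}.
$$
Comparing the averages over consecutive balls, we obtain
\begin{equation}\label{Gk}
\Big(\fint_IG_k^2\,dt\Big)^{1/2}\leq N2^{k\gamma/2},\qquad k\geq1 .
\end{equation}
The Schwartz function $\cF^{-1}\phi$ has integral zero. Hence $f_j=f_j'+f_j''$, where $f_j'$ and $f_j''$ are the convolutions of $2^{jd}(\cF^{-1}\phi)(2^j\cdot)$ with $g1_{B^1}$ and $g1_{\bR^d\setminus B^1}$. For $x\in B$ and $j\geq J$, the bound $|\cF^{-1}\phi(y)|\leq N|y|^{-d-\gamma}$ gives
$$
|f_j''(t,x)|\leq N\sum_{k\geq2}2^{-(j-J+k)\gamma}G_k(t).
$$
By \eqref{Gk}, the quadratic mean of the right-hand side over $I$ is at most $N2^{-(j-J)\gamma}$. Moreover, $|f_J'(t,x)|\leq NG_1(t)$, and by Plancherel's theorem $\sum_j\|f_j'(t,\cdot)\|_{L_2}^2\leq N|B|G_1(t)^2$. Both assertions follow.
\end{proof}

\section{Proof of Theorem \ref{bmo thm}}

Fix a Schwartz function $\eta$ with $\operatorname{supp}\hat\eta\subset B_{1/4}$ and $|\eta|\geq1$ on $B_1$. A suitable multiple of any such function with $\hat\eta\geq0$, $\hat\eta\not\equiv0$, has the second property.

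\begin{lemma}\label{bmo lemma}
Suppose that the hypotheses of Theorem \ref{bmo thm}(i) and \eqref{a cond} hold. Let $f\in L_2(\bR^{d+1})$ and $v:=a(t,D)\cG f$. Then $\|v\|_{BMO_x}\leq N\|f\|_{BMO_x}$. If $a\equiv1$, then $\|v\|_{BMO}\leq N\|f\|_{BMO_x}$.
\end{lemma}

\begin{proof}
We may assume $\|f\|_{BMO_x}\leq1$, and it suffices to consider cylinders $Q=Q_r(t_0,x_0)=I\times B$ with $r=2^{-J}$. Put $v_j:=\varphi(2^{-j}D)v$ and $f_j:=\tphi(2^{-j}D)f$. Then $v=\sum_jv_j$ in $L_2$, and $v_j=T_jf_j$, where
$$
T_jg(t,x):=\int_{-\infty}^t\int_{\bR^d}K_j(t,s,y)g(s,x-y)\,dyds,\qquad\|T_j\|_{L_2}\leq N .
$$

\textbf{Step 1.} By Lemma \ref{carleson} and the Cauchy--Schwarz inequality,
\begin{equation}\label{time avg}
\int_{I_{j,n}(t)}|f_j(s,x)|\,ds\leq N2^{-j\gamma}\qquad\text{for all }j,n,t,x.
\end{equation}
Together with Lemma \ref{kernel}, this gives
\begin{equation}\label{vj sup}
|v_j(t,x)|\leq\sum_{n\geq0}\int_{\bR^d}K^*_{j,n}(t,y)\int_{I_{j,n}(t)}|f_j(s,x-y)|\,dsdy\leq N .
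\end{equation}

\textbf{Step 2.} We claim that
\begin{equation}\label{vj carl}
\sum_{j\geq J}\fint_Q|v_j|^2dxdt\leq N .
\end{equation}
Let $Q':=Q_{2r}(t_0,x_0)$. By Lemma \ref{carleson},
$$
\sum_{j\geq J}\|T_j(f_j1_{Q'})\|_{L_2}^2\leq N\sum_{j\geq J}\int_{Q'}|f_j|^2\leq N|Q| .
$$
If $(t,x)\in Q$, $s<t$ and $(s,x-y)\notin Q'$, then $|y|\geq r$ or $t-s\geq(2^\gamma-1)r^\gamma$. Put $l:=j-J\geq0$. By \eqref{time avg} and Lemma \ref{kernel}, on $Q$ we have
$$
|T_j(f_j1_{\bR^{d+1}\setminus Q'})|\leq N\omega(2^{-l})+N\sum_{n+1\geq(2^\gamma-1)2^{l\gamma}}e^{-cn}\leq N\omega(2^{-l}),
$$
because $\omega(2^{-l})\geq2^{-l}\omega(1)$. Since \eqref{dini} means that $\sum_l\omega(2^{-l})^2<\infty$, the claim follows.

\textbf{Step 3.} Put $\eta_r(x):=\eta((x-x_0)/r)$. For $j\geq J$, the Fourier transform of $\eta_rv_j(t,\cdot)$ is supported in $\{2^{j-2}\leq|\xi|\leq2^{j+2}\}$. These sets have bounded overlap, so
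\begin{align*}
\int_Q\Big|\sum_{j\geq J}v_j\Big|^2
&\leq N\sum_{j\geq J}\int_I\int_{\bR^d}|\eta_rv_j|^2dxdt\\
&\leq N\sum_{z\in\bZ^d}(1+|z|)^{-d-1}\sum_{j\geq J}\int_{Q_r(t_0,x_0+rz/\sqrt d)}|v_j|^2\leq N|Q|,
\end{align*}
where we applied \eqref{vj carl} to each cylinder.

\textbf{Step 4.} By \eqref{vj sup} and Bernstein's inequality, $|\nabla_xv_j|\leq N2^j$. Thus for each $t$ the oscillation of $\sum_{j<J}v_j(t,\cdot)$ over $B$ is at most $N$. With Step 3, this proves the first assertion.

Now let $a\equiv1$ and $\phi:=|\xi|^\gamma\varphi$. Then $v_j$ is absolutely continuous in $t$, and
$$
\partial_tv_j=2^{j\gamma}\sigma_j(t,2^{-j}D)v_j+2^{j\gamma}\phi(2^{-j}D)f .
$$
For $j<J$, we obtain from \eqref{sigma}, \eqref{vj sup} and Lemma \ref{carleson} that
$$
\int_I|\partial_tv_j(t,x)|dt\leq N2^{j\gamma}|I|+N2^{j\gamma}|I|^{1/2}2^{-j\gamma/2}\leq N2^{(j-J)\gamma/2}.
$$
So the oscillation of $\sum_{j<J}v_j$ over all of $Q$ is bounded, and the second assertion follows.
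\end{proof}

\textbf{Part I.} We prove assertion (i). Lemma \ref{bmo lemma} with $a=1$ and $a=m$ gives the estimate for $\cG$. By \eqref{rep}, it also gives the second inequality in \eqref{new bmo}. For the first inequality, write $A(t)u=m(t,D)\cG_0(u_t+\Lambda u)$ and apply the lemma to the symbol $-|\xi|^\gamma$ with $a=m$.

\medskip
\textbf{Part II.} We prove assertion (ii). Normalize $\omega(1)=1$. Take a real $\chi\in C_c^\infty(\{1/2<|\xi|<2\})$ equal to $1$ for $7/8\leq|\xi|\leq9/8$. For $\varepsilon\in(0,1)$ and $j\geq1$ put
$$
a_j:=\varepsilon\,\omega(16^{-j}),\qquad b_j(\xi):=a_j\chi(\xi)\cos(16^j\xi^1),\qquad b(\xi):=\sum_{j\geq1}b_j(8^{-j}\xi).
$$
Since \eqref{dini} fails, $\sum a_j^2=\infty$. The kernel of $b_j$ is $a_j/2$ times a sum of two translates of $\cF^{-1}\chi$, by $\pm16^je_1$. Also $\omega(16^{-j})\min(1,16^j\delta)\leq\omega(\delta)$. Hence $\|b_j\|_\omega\leq N\varepsilon$, and we fix $\varepsilon$ so that $\|b_j\|_\omega\leq1/2$. The terms of $b$ have disjoint supports, so
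$$
m:=-\frac1{1+b}=-1+\sum_{j\geq1}\frac{b_j}{1+b_j}(8^{-j}\xi),\qquad\Big\|\frac{b_j}{1+b_j}\Big\|_\omega\leq1 .
$$
Therefore $\psi:=|\xi|^\gamma m$ satisfies Assumptions \ref{ell} and \ref{wiener}.

Define
$$
g_n(x):=\sum_{j=1}^n\eta(x-2^je_1)e^{i8^jx^1},\qquad v_n:=\Lambda^{-1}(1+b(D))g_n .
$$
Then $v_n$ is a Schwartz function, $Av_n=-g_n$, and $\|g_n\|_{L_\infty}\leq N$ independently of $n$. On the spectrum of the $j$-th term of $g_n$ we have $b(\xi)=a_j\cos(2^j\xi^1)$. Consequently,
$$
\Lambda v_n=\tfrac12\eta S_n+g_n+\tfrac12\sum_{j=1}^na_j\eta(x-2^{j+1}e_1)e^{i8^j(x^1-2^j)},\qquad S_n:=\sum_{j=1}^na_je^{i16^j}e^{i8^jx^1}.
$$
The last two terms of $\Lambda v_n$ are bounded uniformly in $n$. The integrals of $e^{i\lambda x^1}$ and $\eta e^{i\lambda x^1}$ over $B_1$ are $O(1/|\lambda|)$, so
$$
\fint_{B_1}|\eta S_n|^2\geq\fint_{B_1}|S_n|^2\geq\sum_{j=1}^na_j^2-N,\qquad\Big|\fint_{B_1}\eta S_n\Big|\leq N .
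$$
Thus the quadratic mean oscillation of $\Lambda v_n$ over $B_1$ tends to infinity.

Take $\zeta\in C_c^\infty(\bR)$ with $\zeta=1$ on $[-1,1]$, and let $u_n:=\zeta(t/T_n)v_n$ with $T_n:=1+\|v_n\|_{L_\infty}$. Then $\|\partial_tu_n-Au_n\|_{L_\infty}\leq N$, while $\|\Lambda u_n\|_{BMO}\to\infty$. Finally, approximate $v_n$ by $C_c^\infty$ functions in the Schwartz topology. This changes $v_n$, $\Lambda v_n$ and $Av_n$ by uniformly small amounts, and the proof is complete. \qed

\section{Proof of Theorem \ref{lp thm}}

Let $Y=L_q(\bR,w\,dt;L_p(\bR^d))$ with $1<p,q<\infty$ and $w\in A_q$. The only parabolic estimate used in this section is the known one for the fractional heat equation:
\begin{equation}\label{heat}
\|\cG_0\|_Y\leq N_1,\qquad N_1=N_1(d,\gamma,p,q,w)\geq1 .
\end{equation}
For $q=p$ and $w=1$ this is contained in \cite{KKL}. The general case follows from the weighted vector-valued Calder\'on--Zygmund theorem \cite{RRT}, since the kernel $\Lambda e^{-t\Lambda}$ and its $t$-derivative have norms at most $N/t$ and $N/t^2$ on $L_p(\bR^d)$.

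We call a symbol \emph{$(\nu,M)$-smooth} if $\Re\psi\leq-\nu|\xi|^\gamma$ and $|D_\xi^\alpha\psi|\leq M|\xi|^{\gamma-|\alpha|}$ for $|\alpha|\leq d_0:=\lfloor d/2\rfloor+1$.

\begin{lemma}\label{factor}
Let $\psi_1$ be $(\nu_1,M)$-smooth, and let $\psi_2$ be any symbol satisfying Assumption \ref{ell}. Then
$$
\|\cG_{\psi_1+\psi_2}\|_Y\leq N(d,\gamma,p,\nu_1,M)\,\|\cG_{\psi_2}\|_Y .
$$
\end{lemma}

\begin{proof}
For all real $s,t$ put $E(t,s,\xi):=\exp\int_s^t\psi_1(r,\xi)dr$ and $k_j(t):=\lfloor2^{j\gamma}t\rfloor$. For $h\in\{0,1,2\}$, integers $l\geq0$, and $\theta\in[0,2\pi]$ define
\begin{align*}
a_{h,l,\theta}(t,\xi)&:=\sum_{j\in h+3\bZ}e^{i\theta(k_j(t)-l)}\varphi(2^{-j}\xi)\,E\big(t,(k_j(t)-l)2^{-j\gamma},\xi\big),\\
b_{h,\theta}(s,\xi)&:=\sum_{j\in h+3\bZ}e^{-i\theta k_j(s)}\tphi(2^{-j}\xi)\,E\big(k_j(s)2^{-j\gamma},s,\xi\big).
\end{align*}
In the $j$-th term of $a_{h,l,\theta}$ the time interval is traversed forward, and its length lies between $l2^{-j\gamma}$ and $(l+1)2^{-j\gamma}$. In the $j$-th term of $b_{h,\theta}$ its length is at most $2^{-j\gamma}$. Hence for $|\alpha|\leq d_0$,
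$$
|\xi|^{|\alpha|}|D_\xi^\alpha a_{h,l,\theta}|\leq N(1+l)^{d_0}e^{-2^{-\gamma}\nu_1l},\qquad|\xi|^{|\alpha|}|D^\alpha_\xi b_{h,\theta}|\leq N .
$$
By Mikhlin's theorem, uniformly in all the parameters,
\begin{equation}\label{ab}
\|a_{h,l,\theta}(t,\cdot)\|_{M_p}\leq Ne^{-cl},\qquad\|b_{h,\theta}(s,\cdot)\|_{M_p}\leq N .
\end{equation}

We claim that for $s<t$ and $\xi\neq0$,
\begin{equation}\label{separate}
E(t,s,\xi)=\sum_{h=0}^2\sum_{l\geq0}\fint_0^{2\pi}a_{h,l,\theta}(t,\xi)\,b_{h,\theta}(s,\xi)\,d\theta .
\end{equation}
Indeed, $\varphi(2^{-j}\xi)\tphi(2^{-j'}\xi)=0$ for $|j-j'|\geq3$, so only the diagonal terms of the product remain. In the $j$-th of them, integration in $\theta$ selects $l=k_j(t)-k_j(s)$, which is nonnegative. For this $l$ the two factors $E$ multiply to $E(t,s,\xi)$. Summing over $j$ gives \eqref{separate}.

Let $f\in L_2\cap Y$ and $g\in C_c^\infty(\bR^{d+1})$. Insert \eqref{separate} into the definition of $\cG_{\psi_1+\psi_2}$. Plancherel's and Fubini's theorems yield
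$$
\langle\cG_{\psi_1+\psi_2}f,g\rangle=\sum_{h,l}\fint_0^{2\pi}\big\langle a_{h,l,\theta}(t,D)\,\cG_{\psi_2}[b_{h,\theta}(\cdot,D)f],\,g\big\rangle\,d\theta .
$$
Fubini's theorem applies because the integrand is dominated by a constant times
$$
e^{-cl}|\xi|^\gamma e^{-c(t-s)|\xi|^\gamma}1_{s<t}|\hat f(s,\xi)||\hat g(t,\xi)|.
$$
The multipliers act at fixed times, so their norms on $Y$ obey \eqref{ab}. The lemma follows by duality.
\end{proof}

The point of the next lemma is that the permitted size of the perturbation does not depend on $M$.

\begin{lemma}\label{perturb}
Let $\psi=\psi_0+|\xi|^\gamma b$, where $\psi_0$ is $(\nu,M)$-smooth, $b(t,\xi)$ is continuous in $\xi\neq0$, and $\sup_t\|b(t,\cdot)\|_{M_p}\leq\nu/(4N_1)$. Then $\|\cG_\psi\|_Y\leq N(d,\gamma,p,\nu,M,N_1)$.
\end{lemma}

\begin{proof}
Write $\psi=\psi_1+\psi_2$ with
$$
\psi_1:=\psi_0+\tfrac\nu2|\xi|^\gamma,\qquad\psi_2:=\big(b-\tfrac\nu2\big)|\xi|^\gamma .
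$$
Then $\psi_1$ is $(\nu/2,M')$-smooth for some $M'=M'(d,\gamma,\nu,M)$. Since $|b|\leq\nu/4$, the symbol $\psi_2$ satisfies Assumption \ref{ell}.

Let $\cG'$ correspond to the symbol $-\frac\nu2|\xi|^\gamma$. A dilation in $x$ and \eqref{heat} give $\|\cG'\|_Y\leq2N_1/\nu$ and $\|\cG'\|_{L_2}\leq2/\nu$. By Duhamel's formula,
$$
\cG_{\psi_2}f=\cG'\big(f+b(t,D)\cG_{\psi_2}f\big),\qquad f\in L_2 .
$$
The operator $\cG'b(t,D)$ has norm at most $1/2$ on both $L_2$ and $Y$. Hence $\cG_{\psi_2}=\sum_{n\geq0}(\cG'b(t,D))^n\cG'$ and $\|\cG_{\psi_2}\|_Y\leq4N_1/\nu$. Now apply Lemma \ref{factor}.
\end{proof}

\textbf{Proof of Theorem \ref{lp thm}.} For $0<\delta\leq1/2$, let $\Phi$ be a smooth probability density on the space of real $d\times d$ matrices, supported in $\{\|g-\mathrm{Id}\|\leq\delta\}$. Set
$$
m_\delta(t,\xi):=\int m(t,g\xi)\Phi(g)\,dg,\qquad b:=m-m_\delta .
$$
Then $\Re m_\delta\leq-\nu$ and $|b|\leq\rho(\delta)$. Multiplier norms are invariant under invertible linear changes of variable, so $\|b(t,\cdot)\|_{M_{p_0}}\leq2N_0$. By the Riesz--Thorin theorem,
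$$
\|b(t,\cdot)\|_{M_p}\leq(2N_0)^{1-\vartheta}\rho(\delta)^\vartheta,\qquad\text{where}\quad\Big|\frac1p-\frac12\Big|=(1-\vartheta)\Big(\frac1{p_0}-\frac12\Big).
$$
Since $\vartheta>0$, we can fix $\delta$ so that this bound is at most $\nu/(4N_1)$.

It remains to check that $m_\delta$ is smooth. Let $|e|=1$, $\lambda>0$, $|z|<1/2$, and $h_z:=\mathrm{Id}+ze^T$, so that $h_ze=e+z$. Changing variables in $g$ gives
$$
m_\delta(t,\lambda(e+z))=\int m(t,\lambda ge)\,\Phi(gh_z^{-1})\,(\det h_z)^{-d}\,dg .
$$
Differentiating in $z$ at $z=0$, we get $|\xi|^{|\alpha|}|D_\xi^\alpha m_\delta|\leq N(d,\alpha,\delta)\nu^{-1}$. Thus $|\xi|^\gamma m_\delta$ is $(\nu,M)$-smooth for some $M$, and Lemma \ref{perturb} gives $\|\cG\|_Y\leq N$. Finally, \eqref{new lp} follows from \eqref{rep} and $\|m(t,\cdot)\|_{M_p}\leq N_0$. \qed

\medskip
\textbf{Proof of Corollary \ref{iff}.} Theorem \ref{lp thm}, with any exponent in $(p_0,\min(p,p'))$ in place of $p_0$, shows that (i) implies (iii). Trivially (iii) implies (ii).

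For a time-independent symbol satisfying Assumption \ref{ell}, $\cG_\psi$ is the multiplier $|\xi|^\gamma/(i\tau-\psi(\xi))$ on $\bR^{d+1}$. Test it on functions $1_{(0,T)}(t)g(x)$, divide the pairing by $T$, and let $T\to\infty$. This gives
\begin{equation}\label{restrict}
\|1/m\|_{M_p}\leq\|\cG_\psi\|_{L_p}.
\end{equation}
Assume (ii). The symbols $|\xi|^\gamma/m$, $\psi\in\Psi$, satisfy Assumptions \ref{ell} and \ref{cont} with $\nu^3$ and $\nu^{-2}\rho$. By \eqref{restrict} this new family satisfies (i), and hence (ii). Applying \eqref{restrict} to it yields (i) for $\Psi$. \qed

\section{Proof of Theorem \ref{counter thm}}

Put $r:=\min(p,p')\in(1,2)$, so that $s_0=d(1/r-1/2)$ and $M_p=M_r$. We construct well-behaved multipliers whose averages are almost singular, and then switch rapidly among them. For a sequence $k$ on $\bZ^d$ we write $\hat k(\xi)=\sum_nk(n)e^{-in\cdot\xi}$.

\medskip
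\textbf{Step 1: the building block.} Let $P$ be a power of $2$. The Rudin--Shapiro signs \cite{Ru} satisfy $|\sum_{n=0}^{P-1}\epsilon_ne^{in\theta}|\leq\sqrt{2P}$ for all $\theta$. Define
$$
\kappa(n):=P^{-d/r}\epsilon_{n^1-P}\,\epsilon_{n^2}\cdots\epsilon_{n^d}\quad\text{on}\quad S:=\big([P,2P)\times[0,P)^{d-1}\big)\cap\bZ^d,
$$
and $\kappa:=0$ elsewhere. Then $\|\kappa\|_{\ell_r}=1$, $\lambda:=\|\kappa\|_{\ell_2}^2=P^{-2s_0}$, and $|\hat\kappa|\leq2^{d/2}P^{-s_0}$. Put
$$
\beta=\beta_P:=\frac2{1+\lambda}(\kappa+\kappa^-),\qquad\kappa^-(n):=\kappa(-n).
$$
The function $\hat\beta$ is real, and $|\hat\beta|\leq N_2P^{-s_0}$ with $N_2:=2^{2+d/2}$. The $k$-th convolution power of $\beta$ is supported on at most $(4kP)^d$ points, so its $\ell_1$-norm is at most $(4kP)^{d/2}\|\hat\beta\|_{L_\infty}^k$. Interpolation with $M_2$ gives
\begin{equation}\label{powers}
\|\hat\beta^k\|_{M_r}\leq(4kP)^{s_0}\|\hat\beta\|_{L_\infty}^k\leq N_2(4k)^{s_0}(N_2P^{-s_0})^{k-1},\qquad k\geq1 .
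\end{equation}
The same bound holds for the convolution operator on $\ell_r(\bZ^d)$.

Let $f:=1_{\{0\}}+\kappa$. The sequences $\kappa*\kappa$, $\kappa^-$ and $\kappa^-*\kappa$ are supported where $n^1\geq2P$, $n^1\leq-P$ and $|n^1|<P$, respectively, and $\kappa^-*\kappa(0)=\lambda$. Therefore
\begin{equation}\label{block}
\beta*f=\phi f+e,\qquad\phi(0)=\frac{2\lambda}{1+\lambda},\qquad\phi=\frac2{1+\lambda}\ \text{ on }S,
\end{equation}
where $e$ vanishes on $\operatorname{supp}f$. By \eqref{powers}, $\|e\|_{\ell_r}\leq N\|f\|_{\ell_r}$ with $N$ independent of $P$. Under the probability measure $|f|^r/2$, the sets $\{0\}$ and $S$ each have mass $1/2$. So $\phi$ has mean $1$ and variance at most $1$.

\medskip
\textbf{Step 2: an approximate eigenvector.} Given powers of two $P_1,P_2,\dots$, put $R_1:=1$, $R_{l+1}:=8P_lR_l$, and
$$
b_l(\xi):=\hat\beta_{P_l}(R_l\xi),\qquad\bar b_L:=\frac1L\sum_{l=1}^Lb_l .
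$$
Let $f_l,\phi_l,e_l$ be the objects of Step 1 for $P=P_l$. They are supported in $(-2P_l,4P_l)^d$, and the map $(n_1,\dots,n_L)\mapsto\sum_lR_ln_l$ is injective on the product of these boxes. Through this map we regard $F:=f_1\otimes\dots\otimes f_L$ as a sequence on $\bZ^d$. The convolution operator with symbol $b_l$ replaces the factor $f_l$ by $\beta_{P_l}*f_l$. By \eqref{block},
$$
\bar b_L(D)F-F=\Big(\frac1L\sum_{l=1}^L\phi_l(n_l)-1\Big)F+\frac1L\sum_{l=1}^LE_l,
$$
where $E_l$ is $F$ with $f_l$ replaced by $e_l$.

Under the probability measure $|F|^r/\|F\|_{\ell_r}^r$ the variables $\phi_l(n_l)$ are independent. Since $r<2$, the first term has norm at most $L^{-1/2}\|F\|_{\ell_r}$. The $E_l$ have disjoint supports, so the second has norm at most $NL^{1/r-1}\|F\|_{\ell_r}$. Thus
\begin{equation}\label{eigen}
\|\bar b_L(D)F-F\|_{\ell_r}\leq NL^{1/r-1}\|F\|_{\ell_r}.
\end{equation}

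To pass to $\bR^d$, choose $h$ with $\hat h\in C_c^\infty(\bR^d\setminus\{0\})$ and $\sum_{n\in\bZ^d}\hat h(\cdot+2\pi n)=1$. Then $h=1_{\{0\}}$ on $\bZ^d$. Choose $\chi\in C_c^\infty(\bR^d\setminus\{0\})$ with $0\leq\chi\leq1$ and $\chi=1$ on $\operatorname{supp}\hat h$. For a finitely supported sequence $G$, let $v_G:=\sum_nG(n)h(\cdot-n)$. Clearly $\|v_G\|_{L_r}\leq N\|G\|_{\ell_r}$. The reverse inequality also holds, because $G(n)=(\cF^{-1}\chi*v_G)(n)$. Set
$$
m_l:=-1+\chi b_l,\qquad\bar m_L:=-1+\chi\bar b_L .
$$
Then \eqref{eigen} gives
\begin{equation}\label{eigen2}
\|\bar m_L(D)v_F\|_{L_r}\leq NL^{1/r-1}\|v_F\|_{L_r}.
\end{equation}

\medskip
\textbf{Step 3: the frozen operators.} Let $N_3:=1+\|\chi(D)\cG_0\|_{L_p}$. Fix a power of two $P_*$ with $N_2P_*^{-s_0}\leq1/(2N_3)$, and take all $P_l\geq P_*$. Then $-3/2\leq m_l\leq-1/2$, and $\sup_l\|m_l\|_{M_p}<\infty$ by \eqref{powers}. The operator $\cG$ for the symbol $|\xi|^\gamma m_l$ equals
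$$
\sum_{k\geq0}b_l(D)^k(\chi(D)\cG_0)^k\cG_0 .
$$
By \eqref{powers}, the $k$-th term has norm at most $N(1+k)^{s_0}2^{-k}$ on $L_p$, uniformly in $l$. So (i) and (ii) hold for any symbol with $m(t,\cdot)\in\{-1,m_1,m_2,\dots\}$.

For (b), take $P_l=P_*$ for all $l$. Then $\|b_l\|_{M_1}=\|\beta_{P_*}\|_{\ell_1}$. For (a), choose inductively $P_l\geq\max(P_*,e^{R_l})$. By Bernstein's inequality,
$$
\|b_l\|_{C^s}\leq N_sP_l^{-s_0}(P_lR_l)^s\leq N_sP_l^{s-s_0}(\log P_l)^s,
$$
which is bounded in $l$ for each $s<s_0$.

\medskip
\textbf{Step 4: switching in time.} By \eqref{eigen2}, $\|1/\bar m_L\|_{M_p}=\|1/\bar m_L\|_{M_r}\to\infty$. Since $1/\bar m_L$ is smooth, there are functions $g_L$ with
$$
\hat g_L\in C_c^\infty(\bR^d\setminus\{0\}),\qquad\|g_L\|_{L_p}=1,\qquad\|\bar m_L(D)g_L\|_{L_p}\to0 .
$$
Choose disjoint intervals $I_L=(t_L-T_L,t_L+T_L)$ with $T_L\geq L\|\Lambda^{-1}g_L\|_{L_p}$. On $I_L$, let $m(t,\cdot)$ run periodically through $m_1,\dots,m_L$, staying at each for time $\varepsilon_L$. Outside these intervals put $m:=-1$. For $t\in I_L$ define
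$$
\Theta_L(t,\xi):=\exp\Big(|\xi|^\gamma\int_{t_L}^t\big(m(s,\xi)-\bar m_L(\xi)\big)ds\Big).
$$
The integrand has mean zero over each period, and $|\xi|^\gamma(m_l-\bar m_L)\in C_c^\infty$. We may therefore fix $\varepsilon_L$ so small that the exponent has $M_1$-norm at most $1/2$. Then $\|\Theta_L(t,\cdot)^{\pm1}\|_{M_p}\leq2$.

Take $\zeta\in C_c^\infty((-1,1))$ with $\|\zeta\|_{L_p}=1$, and set
$$
\zeta_L(t):=T_L^{-1/p}\zeta\big((t-t_L)/T_L\big),\qquad u_L:=\zeta_L(t)\Theta_L(t,D)\Lambda^{-1}g_L .
$$
Then $\|\Lambda u_L\|_{L_p}\geq1/2$. On the other hand,
$$
\partial_tu_L-A(t)u_L=\Theta_L(t,D)\big[\zeta_L'\Lambda^{-1}g_L-\zeta_L\bar m_L(D)g_L\big],
$$
whose $L_p$-norm is at most $2\|\zeta'\|_{L_p}/L+2\|\bar m_L(D)g_L\|_{L_p}\to0$.

The function $u_L$ belongs to $W^1_p(\bR;H_p^\gamma(\bR^d))$, where $H^\gamma_p$ is the Bessel potential space. The set $C_c^\infty(\bR^{d+1})$ is dense in this space, and by (i) both sides of the inequality in (iii) are continuous on it. This proves (iii). \qed

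\section{Applications}\label{appl}

We first observe that the hypothesis of the BMO theorem gives all exponents.

\begin{corollary}\label{all p}
Under the hypotheses of Theorem \ref{bmo thm}(i), estimate \eqref{new lp} holds for all $p,q\in(1,\infty)$ and $w\in A_q$.
\end{corollary}

\begin{proof}
We have $|e^{-ix\cdot\xi}-e^{-ix\cdot\eta}|\leq2\min(1,|\xi-\eta||x|)$ and $\|\tphi\,m(t,2^j\cdot)\|_\omega\leq5N_0$. Hence Assumption \ref{cont} holds with $\rho=N\omega$.

Fix $t_0$ and let $a:=m(t_0,\cdot)$. For $g\in L_2\cap L_\infty(\bR^d)$ and $f:=1_{(-T,T)}(t)g(x)$, we have $\cG_0f(t)=g-e^{-(t+T)\Lambda}g$ when $|t|<T$. Apply Lemma \ref{bmo lemma} to $a(D)\cG_0f$ and let $T\to\infty$. This gives
$$
\|a(D)g\|_{BMO(\bR^d)}\leq N\|g\|_{L_\infty}.
$$
By interpolation with $L_2$ \cite{FS} and duality, $\|a\|_{M_{p_0}}\leq N(p_0)$ for all $p_0\in(1,2)$, uniformly in $t_0$. Now use Theorem \ref{lp thm}.
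\end{proof}

Next we consider symbols of H\"ormander type.

\begin{corollary}\label{hormander}
Let Assumption \ref{ell} hold, let $1<r<\infty$ and $s>d/r$, and suppose that
\begin{equation}\label{horm}
\sup_{t,j}\|\varphi\,m(t,2^j\cdot)\|_{H^s_r(\bR^d)}<\infty .
\end{equation}
Then \eqref{new lp} holds whenever $1<p,q<\infty$, $w\in A_q$ and $|1/p-1/2|<s/d$. If $r=2$, then \eqref{new bmo} holds as well.
\end{corollary}

\begin{proof}
Assumption \ref{cont} follows from the Sobolev embedding. The Calder\'on--Torchinsky theorem \cite{CT,GHHN} states that \eqref{horm} with $s>d/r$ implies $\sup_t\|m(t,\cdot)\|_{M_{p_0}}<\infty$ for $1<p_0<\infty$ with $|1/p_0-1/2|<s/d$. So Theorem \ref{lp thm} applies.

If $r=2$, take $0<\varepsilon<\min(1,s-d/2)$. By the Cauchy--Schwarz inequality, the kernels $k$ of the functions in \eqref{horm} satisfy $\int(1+|x|)^\varepsilon|k|dx\leq N$. Since $\min(1,\delta|x|)\leq(\delta|x|)^\varepsilon$, Assumption \ref{wiener} holds with $\omega(\delta)=\delta^\varepsilon$.
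\end{proof}

The case $r=2$, $s=\lfloor d/2\rfloor+1$ contains \eqref{mikhlin}, and so recovers \eqref{old bmo} and \eqref{old lp}. The range of $p$ is sharp. For $|1/p-1/2|>s/d$ this follows from Theorem \ref{counter thm}(a). For $|1/p-1/2|=s/d$, Slav\'{\i}kov\'a \cite{Sl} showed that \eqref{horm} does not imply membership in $M_p$. Let $a\notin M_p$ satisfy \eqref{horm}, and let $\varepsilon>0$ be small. Since $H^s_r$ is an algebra, $m=-(1+\varepsilon a)^{-1}$ satisfies \eqref{horm} and Assumption \ref{ell}. By \eqref{restrict}, $\cG$ is unbounded on $L_p$.

We turn to nonlocal operators of arbitrary order. Let $\mu_t$ be complex measures on $\bR^d\setminus\{0\}$, depending measurably on $t$, such that
\begin{equation}\label{levy}
|\mu_t|(\{|y|>R\})\leq N_0R^{-\gamma},\qquad R>0 .
\end{equation}
If $\gamma$ is an integer, assume also that $\int_{R_1<|y|\leq R_2}y^\alpha\mu_t(dy)=0$ for $|\alpha|=\gamma$ and $0<R_1<R_2$. Define
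$$
A(t)v(x):=\int\Big(v(x+y)-\sum_{|\alpha|<\gamma}\frac{y^\alpha}{\alpha!}D^\alpha v(x)-1_{|y|\leq1}\sum_{|\alpha|=\gamma}\frac{y^\alpha}{\alpha!}D^\alpha v(x)\Big)\mu_t(dy).
$$

\begin{corollary}\label{nonlocal}
If the symbol of this operator satisfies $\Re\psi\leq-\nu|\xi|^\gamma$, then \eqref{new bmo} holds, and \eqref{new lp} holds for all $p,q\in(1,\infty)$ and $w\in A_q$.
\end{corollary}

\begin{proof}
The hypotheses are invariant under $\psi\mapsto2^{-j\gamma}\psi(t,2^j\cdot)$. For integer $\gamma$, the cancellation condition allows the cut-off radius to be changed. So it suffices to estimate
$$
k:=\cF^{-1}(\varphi\,m(t,\cdot))=A(t)v,\qquad v:=\cF^{-1}(|\xi|^{-\gamma}\varphi).
$$
Let $\varepsilon:=\min(1,\gamma)/2$, and measure the integrand defining $A(t)v$ in $L_1((1+|x|)^\varepsilon dx)$. For $|y|\leq1$ its norm is at most $N|y|^{\lfloor\gamma\rfloor+1}$ by Taylor's formula. For $|y|>1$ it is at most $N|y|^\varepsilon+N|y|^{\lceil\gamma\rceil-1}$. By \eqref{levy}, these bounds have uniformly bounded integrals against $|\mu_t|$. Hence $\int(1+|x|)^\varepsilon|k|dx\leq N$. Thus $m$ is bounded, and Assumption \ref{wiener} holds with $\omega(\delta)=\delta^\varepsilon$. Apply Theorem \ref{bmo thm} and Corollary \ref{all p}.
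\end{proof}

For $\gamma<2$ and $\mu_t\geq0$, the nondegeneracy condition of \cite{DR},
$$
\int_{|\xi\cdot y|\leq1}|\xi\cdot y|^2\mu_t(dy)\geq c|\xi|^\gamma,
$$
implies ellipticity. For this class, \cite{DR} proves the $L_p$ estimate, and weighted mixed-norm estimates (with weights also in $x$) when $d=1$ and $1<\gamma<2$. Corollary \ref{nonlocal} adds the BMO-BMO estimate and time-weighted mixed-norm estimates in every dimension.

Finally, Theorem \ref{lp thm} applies to operators with rough homogeneous kernels. Let $d\geq2$, and let $\Omega(t,\theta)$ be a real Borel function with $\sup_t\|\Omega(t,\cdot)\|_{L_r(\partial B_1)}<\infty$ for some $r>1$. Consider
$$
\psi(t,\xi)=-|\xi|^\gamma\Big(1+i\int_{\partial B_1}\Omega(t,\theta)\operatorname{sgn}(\theta\cdot\xi)\,d\theta\Big).
$$
Here $\Re m=-1$, and H\"older's inequality gives Assumption \ref{cont} with $\rho(\delta)=N\delta^{1-1/r}$. The boundedness of the directional Hilbert transforms gives $\sup_t\|m(t,\cdot)\|_{M_{p_0}}<\infty$ for every $p_0\in(1,2)$. Therefore \eqref{new lp} holds for all $p,q\in(1,\infty)$ and $w\in A_q$, with no smoothness or smallness assumption on $\Omega$.

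\end{document}
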